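\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathbb G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\bF}{\mathbf F}
\newcommand{\bu}{\mathbf u}
\newcommand{\br}{\mathbf r}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
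\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf $N{=}4$ Supersymmetric Camassa-Holm and Hunter-Saxton Equations and Their Geodesic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct $N{=}4$ supersymmetric extensions of the Camassa-Holm and Hunter-Saxton equations which contain the known $N{=}2$ equations as reductions. They are real Euler equations on the small $N{=}4$ superconformal algebra, and they possess a bi-Hamiltonian structure, a Lax pair, and infinitely many local conservation laws. We prove that the associated geodesic flows exist on the superconformal group and that the fermions never shorten the life span of a solution. In the Hunter-Saxton case the group, taken modulo supertranslations, is isometric to an open subset of a supersphere. This gives explicit formulas for all smooth periodic solutions with $N=1,2,4$, over any finitely generated Grassmann algebra.
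\end{abstract}

\section{Introduction}
The equations of Camassa and Holm \cite{CH,FF} and of Hunter and Saxton \cite{HS},
\begin{align}
u_t-u_{txx}+3uu_x&=2u_xu_{xx}+uu_{xxx},\tag{CH}\label{CH}\\
u_{txx}&=-2u_xu_{xx}-uu_{xxx},\tag{HS}\label{HS}
\end{align}
come from the theories of shallow water and of nematic liquid crystals. Each is bi-Hamiltonian, and each is the Euler equation of a right-invariant metric, on $\mathrm{Diff}(S^1)$ or on its quotient by the rotations \cite{Mis,KM}. For \eqref{HS} this quotient is a piece of a sphere in $L^2$, so the equation can be solved by following great circles \cite{L07}. Its two-component version is solved in the same way, on a sphere or a pseudosphere \cite{L13,LW}.

Geodesic equations on the $N{=}1$ superconformal group were studied in \cite{DS}. An $N{=}1$ extension of \eqref{HS} which is both geodesic and bi-Hamiltonian appears in \cite{BDP,L08}, and it is linked to a super Liouville equation in \cite{LPT}. The $N{=}2$ extensions of \eqref{CH} and \eqref{HS} are due to Popowicz \cite{P}, and were identified as Euler equations in \cite{AGZ,LL}. Lenells and Lechtenfeld \cite{LL} also found a Lax pair and, in the Hunter-Saxton case, traveling waves over Grassmann algebras with one or two generators. They left open whether the geodesic flow exists on the group. An Euler equation of Camassa-Holm type on the $N{=}3$ algebra is considered in \cite{SGD}. For $N{=}4$ there is an integrable KdV equation \cite{DI,DG}, but we know of no earlier extension of \eqref{CH} or \eqref{HS}.

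In this paper we: (a) Construct $N{=}4$ extensions of \eqref{CH} and \eqref{HS} as real Euler equations; (b) Give their bi-Hamiltonian structure, a Lax pair, and infinitely many commuting local conservation laws (Theorem \ref{thmint}); (c) Prove that the geodesic flow exists on the superconformal group, which answers the question in \cite{LL} for the real forms of the $N{=}2$ equations (Theorems \ref{thmCH} and \ref{thmHS}); (d) Solve the periodic Cauchy problem for the Hunter-Saxton equations with $N=1,2,4$ explicitly, for arbitrary smooth data (Theorem \ref{thmHS}).

Several ideas are borrowed. Our Poisson pencil regroups the three parts of the pencil of \cite{DI}, in the way that leads from KdV to \eqref{CH} \cite{OR,KM}. The relation of the $N{=}4$ algebra to $\mathfrak{sl}(2|2)$ is used for KdV in \cite{DG}. The expansion in Grassmann generators goes back to \cite{DS}, and our supersphere generalizes the spheres of \cite{L07,L13}.

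\subsection{The supersymmetric equation}
The following notation covers both equations and all three values of $N$.
\begin{itemize}
\item $\G=\G_0\oplus\G_1$ is a real Grassmann algebra with finitely many generators. We adjoin further generators when odd parameters are needed. The body of $f$, that is, its part of degree zero, is $f^\circ$.

\item $\K$ is one of $\R$, $\C$, $\HH$, or one of the split algebras $\R\oplus\R$, $M_2(\R)$, and $N=\dim\K$. We embed $\K$ in $M_2(\C)$, diagonally if $N\le2$, so that the conjugate $\bar z$ is the adjugate matrix. We put $\re z=\frac12\operatorname{tr}z$, $\im z=z-\re z$, $z\cdot z'=\re(z\bar z')$ and $|z|^2=z\cdot z$. This form is indefinite for the split algebras. All these operations extend $\G$-linearly to $\K_i=\K\otimes\G_i$.

\item $a\in\im\K$ is a constant. For HS, $a=0$. For CH, $a^2=\frac14$, which requires $\K$ to be split.

\item $\fh$ is the centralizer of $a$ in $\im\K$ and $\fm$ is its orthogonal complement in $\im\K$. Subscripts $\fh,\fm$ denote projections. The space $\fm$ is zero except for CH with $N=4$. There it is a plane whose elements anticommute with $a$.

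\item $u$, $h$, $q$ are bosonic fields with values in $\G_0$, $\fh\otimes\G_0$, $\fm\otimes\G_0$, and $r=h+q_x$. The fermionic field $\vp$ takes values in $\K_1$. All fields are smooth and $1$-periodic in $x$.

\item $U=(u,r,\vp)$ is the velocity and $M=(m,j,g)$ is the momentum, where
\begin{equation}\label{inertia}
m=-\tfrac14u_{xx}+a\cdot r,\qquad j=r+ua-2aq,\qquad g=\vp_x-2a\vp .
\end{equation}
\end{itemize}
The equation to be studied is
\begin{equation}\label{eq}
\begin{cases}
m_t=-um_x-2u_xm-j\cdot r_x-\frac32\,g\cdot\vp_x-\frac12\,g_x\cdot\vp,\\[2pt]
j_t=-(uj)_x+[j,r]-\im(g\bar\vp),\\[2pt]
g_t=-ug_x-\frac32u_xg-rg+(2m+j_x)\vp+2j\vp_x .
\end{cases}
\end{equation}
It has $N$ bosonic and $N$ fermionic components. Setting $q=\vp=0$ and $h=-ua$ gives $j=g=0$ and $4m=4a^2u-u_{xx}$, so \eqref{eq} contains \eqref{CH} and \eqref{HS}.

We will constantly use the following rules, in which $\vp,\psi$ are odd and $s,s'$ are even and imaginary:
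\begin{equation}\label{rules}
\begin{gathered}
\overline{\vp\psi}=-\bar\psi\bar\vp,\qquad \vp\cdot\psi=-\psi\cdot\vp,\\
s\cdot(z\bar z')=z\cdot(sz')=-(sz)\cdot z',\qquad ss'=-s\cdot s'+\tfrac12[s,s'].
\end{gathered}
\end{equation}
In particular, $\vp\bar\vp$ is imaginary. Sections \ref{alg}, \ref{euler}, \ref{biham} and \ref{lax} are algebraic and remain valid when $\K$ is complexified.

\section{Geodesic flow}

\subsection{The superconformal algebra}\label{alg}
Let $\mathcal V$ be the space of pairs $\Psi=(F,\xi)$ of periodic functions with values in $\K_0$ and $\K_1$. This is the familiar multiplet of $N$ fermions and $N$ auxiliary bosons. Let $\fg$ be the space of all triples $U=(u,r,\vp)$, with $r$ an arbitrary even imaginary function. It acts faithfully on $\mathcal V$ by
\begin{equation}\label{RU}
R_U=\begin{pmatrix}u\partial+Z&\vp\,\partial\\ \bar\vp&u\partial\end{pmatrix},\qquad Z=\tfrac12u_x+r,\qquad \partial=\partial_x .
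\end{equation}
Let $V=(w,s,\psi)$. Since $\vp\bar\psi-\psi\bar\vp=\bar\vp\psi-\bar\psi\vp=2\vp\cdot\psi$, multiplying the matrices gives $[R_U,R_V]=R_{[U,V]}$, where
\begin{equation}\label{bracket}
[U,V]=\begin{pmatrix}
uw_x-wu_x+2\vp\cdot\psi\\
us_x-wr_x+[r,s]+\im(\vp\bar\psi_x-\psi\bar\vp_x)\\
u\psi_x-\frac12u_x\psi+r\psi-w\vp_x+\frac12w_x\vp-s\vp
\end{pmatrix}.
\end{equation}
Hence $\fg$ is a Lie algebra. It consists of the $\G$-points of the centerless $N{=}1$, $N{=}2$, or small $N{=}4$ superconformal algebra \cite{Ad}. We identify a constant $\ep\in\K_1$ with $(0,0,\ep)$ and write $\partial$ for $(1,0,0)$. Then
\begin{equation}\label{susyalg}
[\ep,\ep']=2(\ep\cdot\ep')\,\partial,\qquad[\partial,U]=U_x .
\end{equation}

\subsection{Euler equation}\label{euler}
Momenta are paired with $\fg$ by $(M,V)=\int(mw+j\cdot s+g\cdot\psi)\,dx$. Define the Lie-Poisson operator $J_1$ by
\[
(J_1U,V)=(M,[U,V]).
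\]
If we insert \eqref{bracket}, integrate by parts and use \eqref{rules}, the coefficients of $w$, $s$, $\psi$ are the three right-hand sides of \eqref{eq}. Thus \eqref{eq} reads $M_t=J_1U$.

When $M$ is given by \eqref{inertia} and $s_\fm=q'_x$, the expression
\begin{equation}\label{metric}
\langle U,V\rangle=(M,V)=\int\Bigl(\tfrac14u_xw_x+r\cdot s+a\cdot(us+wr)-2(aq)\cdot q'_x+(\vp_x-2a\vp)\cdot\psi\Bigr)dx
\end{equation}
is symmetric in $U$ and $V$. Therefore $U=\delta H_1/\delta M$ for $H_1=\frac12\langle U,U\rangle$, and \eqref{eq} is the Euler equation of this quadratic Hamiltonian.

We next verify supersymmetry. For constant $\ep\in\K_1$ put
\[
\delta U=[\ep,U]=\bigl(2\ep\cdot\vp,\ \im(\ep\bar\vp_x),\ (\tfrac12u_x-r)\ep\bigr),\qquad \delta q=(\im\ep\bar\vp)_\fm .
\]
By \eqref{inertia} and \eqref{rules},
\begin{align*}
\delta m&=-\tfrac12\ep\cdot\vp_{xx}+\ep\cdot(a\vp_x)=\tfrac12g_x\cdot\ep,\\
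\delta j&=\im(\ep\bar\vp_x)+2(\ep\cdot\vp)a-[a,\im(\ep\bar\vp)]=\im(g\bar\ep),\\
\delta g&=(\partial-2a)(\tfrac12u_x-r)\ep=-(2m+j_x)\ep .
\end{align*}
This says that $(\delta M,V)=-(M,[\ep,V])$. The Jacobi identity now shows that the equation $(M_t,V)=(M,[U,V])$ is invariant under $\delta$. In view of \eqref{susyalg}, it has $N$ supersymmetries.

\begin{remark}\label{rem}
We record four points.

1. The equation of \cite{P,LL} is the case $N=2$. Let $\K$ be the complexification of $\R\oplus\R e$, $e^2=-1$, and put
\[
r=\tfrac12ev,\qquad\vp=\tfrac12(\vp_1-e\vp_2),\qquad a=\tfrac i2\gamma e,\qquad\gamma\in\{0,1\}.
\]
Then \eqref{bracket} is the component form of the bracket used in \cite{LL} for the superfield $u+\theta_1\vp_1+\theta_2\vp_2+\theta_2\theta_1v$. Moreover,
\[
4\langle U,U\rangle=\int\bigl(u_x^2+v^2+2i\gamma uv-\vp_1\vp_{1x}-\vp_2\vp_{2x}+2i\gamma\vp_1\vp_2\bigr)dx
\]
is their metric, so the two Euler equations coincide. The $N{=}4$ equation reduces to this one when the fields lie in a two-dimensional subalgebra containing $a$. For $\K=\R$ we recover the equation of \cite{BDP,L08}, up to normalization.

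2. For $\gamma=1$, the imaginary factors discussed in \cite{LL} disappear if $u$, $iv$, $\vp_1$, $i\vp_2$ are taken to be real. This is the case $\K=\R\oplus\R$, whose indefinite signature already occurs in \cite{AGZ}. In the notation of \cite{LL}, the bosonic sector is then the two-component system with $\sigma=-1$. The choice $\K=M_2(\R)$ gives a real $N{=}4$ extension of \eqref{CH}.

3. For CH, let $\Lambda=1-\partial^2$. Then
\begin{equation}\label{invert}
\Lambda u=4(m-a\cdot j),\qquad h=j_\fh-ua,\qquad(\partial-2a)q=j_\fm,\qquad(\partial-2a)\vp=g .
\end{equation}
Since $(\partial-2a)^{-1}=-(\partial+2a)\Lambda^{-1}$, the map $(u,h,q,\vp)\mapsto M$ is bijective. For HS, $M$ determines $u$ and $\vp$ up to constants, and the metric is degenerate along the rigid supertranslations.

4. For CH with $N=4$, the velocity obeys the two constraints $\int r_\fm\,dx=0$. The metric is then defined on a subspace of codimension two, and `geodesic' means a normal geodesic of this (indefinite) sub-Riemannian structure. In all other cases there is no constraint.
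\end{remark}

\subsection{The superconformal group}\label{group}
Let $(x,\theta)$, $\theta\in\K_1$, be coordinates on $S^{1|N}$. A superfield is a polynomial in the components of $\theta$ with coefficients in $C^\infty(S^1)\otimes\G$. The contact form is
\[
\varpi=dx+\theta\cdot d\theta,
\]
and $\equiv$ denotes equality modulo $\varpi$. Forms are evaluated on even vector fields only, so that $d\varpi(X,X')=2X\theta\cdot X'\theta$. Let $D_\ep$ be the vector field with $d\theta(D_\ep)=\ep$ and $\varpi(D_\ep)=0$. Then $[D_\ep,D_{\ep'}]=-2(\ep\cdot\ep')\partial$.

Each $\Psi\in\mathcal V$ defines superfields $(\bF,\Xi)=e^{R_\theta}\Psi$, which are polynomials of degree at most $N$ in $\theta$. By \eqref{susyalg}, the $\theta$-differential of $e^{R_\theta}$ is $(R_{d\theta}+(\theta\cdot d\theta)\partial)e^{R_\theta}$. Hence
\begin{equation}\label{dFXi}
d\bF=\varpi\,\bF_x+d\theta\,\Xi_x,\qquad d\Xi=\varpi\,\Xi_x+d\bar\theta\,\bF .
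\end{equation}

\begin{lemma}\label{lem}
{\rm(i)} If an even superfield $\bF$ and an odd superfield $\Xi$ satisfy $d\Xi\equiv d\bar\theta\,\bF$, then $(\bF,\Xi)=e^{R_\theta}\Psi$, where $\Psi$ is their value at $\theta=0$.

{\rm(ii)} The form $\alpha_\Psi=|\bF|^2\varpi-\Xi\cdot d\Xi$ is closed. Its period is
\[
Q(\Psi)=\int\bigl(|F|^2-\xi\cdot\xi_x\bigr)dx .
\]
\end{lemma}

\begin{proof}
(i) Put $\Delta(\ep)=D_\ep\bF-\ep\,\Xi_x$. Applying $[D_\ep,D_{\ep'}]$ to $\Xi$ gives $\bar\ep'\Delta(\ep)=\bar\ep\,\Delta(\ep')$. Take $\ep=\tau b$ and $\ep'=\tau'b$, with $b\in\K$ invertible and $\tau,\tau'$ new odd generators. The two sides are then opposite, so $\Delta(\tau b)=0$. Invertible elements span $\K$, so \eqref{dFXi} holds. Along the ray $s\mapsto s\theta$ we have $\varpi=0$, and \eqref{dFXi} integrates to the claimed formula.

(ii) By \eqref{dFXi},
\begin{align*}
d\alpha_\Psi(D_\ep,D_{\ep'})&=2|\bF|^2\,\ep\cdot\ep'-2(\bar\ep\bF)\cdot(\bar\ep'\bF)=0,\\
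d\alpha_\Psi(D_\ep,\partial)&=2\bF\cdot(\ep\,\Xi_x)-2(\bar\ep\bF)\cdot\Xi_x=0 .
\end{align*}
The period is computed on the circle $\theta=0$.
\end{proof}

Let $\cD$ be the set of superdiffeomorphisms $\Phi=(Y,\Theta)$ of $S^{1|N}$, with orientation-preserving body, such that
\begin{equation}\label{Ddef}
\Phi^*\varpi=|\bF|^2\varpi,\qquad d\bar\Theta\equiv d\bar\theta\,\bF
\end{equation}
for some even $\K$-valued superfield $\bF$. This is a group, the multiplier of $\Phi'\circ\Phi$ being $\bF\,(\bF'\circ\Phi)$. For $N\le2$ it is an open subgroup of the group of all contactomorphisms. By Lemma \ref{lem}(i), $\cD$ acts linearly on $\mathcal V$ through
\[
\Phi^*(\bF',\Xi')=\bigl(\bF\,(\bF'\circ\Phi),\ \Xi'\circ\Phi\bigr).
\]
Since $\alpha_{\Phi^*\Psi'}=\Phi^*\alpha_{\Psi'}$, this action preserves $Q$. The element $\Psi_0=(1,0)$ has superfields $(1,\bar\theta)$ and $\alpha_{\Psi_0}=dx$.

For $U\in\fg$ put $(\bu,\br,\bphi)=e^{\operatorname{ad}\theta}U$ and $\bZ=\frac12\bu_x+\br$. Let $K_U$ be the vector field with $\varpi(K_U)=\bu$ and $d\theta(K_U)=\bphi$.

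\begin{proposition}\label{prop}
{\rm(i)} The map $\Phi\mapsto\Psi=\Phi^*\Psi_0$ sends $\cD$ onto
\[
\Sigma=\{\Psi\in\mathcal V:\ Q(\Psi)=1,\ |F^\circ|^2>0\text{ everywhere}\}.
\]
One recovers $\Phi$, up to an additive constant in $Y$, from $\bar\Theta=\Xi$ and $dY=\alpha_\Psi$.

{\rm(ii)} The relation $\Phi_t=K_U\circ\Phi$ is a bijection between smooth curves $U:[0,T)\to\fg$ and smooth curves $\Phi:[0,T)\to\cD$ starting at the identity. Along such a curve,
\begin{gather}
\bu\circ\Phi=Y_t+\Theta\cdot\Theta_t,\qquad\bZ\circ\Phi=\bF^{-1}\bF_t,\qquad\bphi\circ\Phi=\Theta_t,\label{recon}\\
\partial_t\,\Phi^*\Psi'=\Phi^*R_U\Psi'\quad\text{for each fixed }\Psi'\in\mathcal V.\label{pull}
\end{gather}
\end{proposition}

\begin{proof}
(i) The superfields of $\Psi$ are $(\bF,\bar\Theta)$, and $\alpha_\Psi=\Phi^*dx=dY$. Hence $Q(\Psi)=1$, and $|F^\circ|^2$ is the derivative of the body of $Y$, which is positive. Conversely, for $\Psi\in\Sigma$ the two formulas define a map of degree one satisfying \eqref{Ddef}. Its body is a diffeomorphism and its odd Jacobian has the invertible body $\ep\mapsto\bar F^\circ\ep$. It is therefore a superdiffeomorphism.

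(ii) The argument that gave \eqref{dFXi}, applied to the adjoint action, gives $d\bu=\varpi\bu_x+2\,d\theta\cdot\bphi$ and $d\bar\bphi\equiv d\bar\theta\,\bZ$. The Lie derivatives of $\varpi$ and $d\bar\theta$ along $K_U$ are thus $\bu_x\varpi$ and, modulo $\varpi$, $d\bar\theta\,\bZ$. It follows that the flow of $K_{U(t)}$ satisfies \eqref{Ddef} with $\bF_t=\bF\,(\bZ\circ\Phi)$, and \eqref{recon} holds. This flow exists on all of $[0,T)$. Indeed, its body is the flow of $u^\circ$ on a circle, and its remaining components solve a triangular system of linear ODEs.

By \eqref{dFXi}, $K_U\Xi'=\bu\,\Xi'_x+\bar\bphi\,\bF'$, which is the second superfield of $R_U\Psi'$. The second superfield determines the first, so \eqref{pull} follows.

Finally, by (i), a tangent vector to $\cD$ at the identity is determined by $\delta Y(0,0)$ and by $(\delta F,\delta\xi)$, subject to $\int\re\delta F\,dx=0$. For $K_U$ these data are $u(0)$ and $R_U\Psi_0=(Z,\bar\vp)$. Hence every tangent vector equals $K_U$ for exactly one $U$.
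\end{proof}

Thus $\fg$ is the Lie algebra of $\cD$. By the usual reduction \cite{MR}, the geodesics of the right-invariant metric \eqref{metric} are the curves in $\cD$ whose velocity $U$ solves \eqref{eq}.

\section{Bi-Hamiltonian formulation}\label{biham}
We claim that \eqref{eq} can be written as
\begin{equation}\label{bih}
M_t=J_1\frac{\delta H_1}{\delta M}=J_2\frac{\delta H_2}{\delta M},
\end{equation}
where
\begin{equation}\label{J2}
J_2V=\bigl(\tfrac14w_{xxx}-a\cdot s_x,\ \ -s_x-w_xa+[a,s],\ \ -\psi_{xx}+2a\psi_x\bigr)
\end{equation}
and
\begin{multline*}
H_2=\int\Bigl(\tfrac18uu_x^2+u^2a\cdot r+\tfrac12u|r|^2-2u(aq)\cdot r-2(a\cdot r)|q|^2\\
+\tfrac12u\,\vp_x\cdot\vp+(2ua+\tfrac12r-2aq)\cdot(\vp\bar\vp)\Bigr)dx .
\end{multline*}
Placing variations to the right of the dot product, we find
\begin{align*}
\delta H_2/\delta u&=-\tfrac14uu_{xx}-\tfrac18u_x^2+2ua\cdot r+\tfrac12|r|^2-2(aq)\cdot r+\tfrac12\vp_x\cdot\vp+2a\cdot(\vp\bar\vp),\\
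\delta H_2/\delta h&=uj_\fh-2|q|^2a+\tfrac12(\vp\bar\vp)_\fh,\\
\delta H_2/\delta q&=-\bigl(uj_\fm+\tfrac12(\vp\bar\vp)_\fm\bigr)_x+2uaq_x-4(a\cdot h)q+[a,\vp\bar\vp],\\
\delta H_2/\delta\vp&=u\vp_x+\tfrac12u_x\vp-(4ua+r-4aq)\vp .
\end{align*}
On the other hand, \eqref{inertia} and \eqref{rules} give
\begin{gather*}
u_xm+j\cdot r_x=\bigl(-\tfrac18u_x^2+\tfrac12|r|^2+ua\cdot r-2(aq)\cdot r\bigr)_x,\\
g\cdot\vp_x=\bigl(a\cdot(\vp\bar\vp)\bigr)_x,\qquad g\cdot\vp=\vp_x\cdot\vp+2a\cdot(\vp\bar\vp),\\
[j,r]=2uaq_x-4(a\cdot h)q+2(|q|^2)_xa,\qquad\im(g\bar\vp)=\tfrac12(\vp\bar\vp)_x-[a,\vp\bar\vp],\\
2a\cdot r+2ra=-2aq_x .
\end{gather*}
We use the first two lines in the equation for $m$, the third in that for $j$, and the last in that for $g$. Then \eqref{eq} becomes
\begin{equation}\label{cons}
m_t=-\partial\frac{\delta H_2}{\delta u},\qquad(j_\fh)_t=-\partial\frac{\delta H_2}{\delta h},\qquad(j_\fm)_t=\frac{\delta H_2}{\delta q},\qquad g_t=-\partial\frac{\delta H_2}{\delta\vp}.
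\end{equation}
Equivalently, $(M_t,V)=dH_2(V_x)$ for all $V\in\fg$, where $V_x$ stands for the variation $(\delta u,\delta h,\delta q,\delta\vp)=(w_x,(s_\fh)_x,s_\fm,\psi_x)$. By \eqref{inertia}, this variation changes $M$ by $-J_2V$. Since $J_2$ is skew, \eqref{bih} follows. For HS, where $M$ determines $U$ only up to constants, the second equality in \eqref{bih} is understood as \eqref{cons}.

It remains to check compatibility. We have
\[
(J_2U,V)=\omega(U,V)+\bigl((0,a,0),[U,V]\bigr),\qquad\omega(U,V)=\int\bigl(\tfrac14u_xw_{xx}+r\cdot s_x-\vp\cdot\psi_{xx}\bigr)dx .
\]
The last term of $(J_2U,V)$ is a coboundary. To see that $\omega$ is a cocycle, take $a=0$, so that $\omega(U,V)=\langle U,V_x\rangle$ and $dH_2(V_x)=\langle U,[U,V]\rangle$. The second derivative
\[
d^2H_2(V_x,W_x)=\langle W_x,[U,V]\rangle+\langle U,[W_x,V]\rangle
\]
is symmetric in $V$ and $W$. This symmetry is the identity
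\[
\omega(U,[V,W])+\omega(V,[W,U])+\omega(W,[U,V])=0 .
\]
Hence $\lambda J_1+J_2$ is a Poisson operator for every $\lambda$. We note that the contact algebras of $S^{1|N}$ with $N\ge5$ have no nontrivial central extension \cite{KL}, so $\omega$ has no counterpart there.

\section{Lax pair}\label{lax}
Let $\lambda\ne0$ be a spectral parameter and put
\[
k=\lambda j+a,\qquad T=2\lambda m+k^2,\qquad\Gamma=\lambda g,\qquad\nabla=\partial-k .
\]
With $e_1=(1,0)^{\sf T}$, define the columns $P=\Gamma e_1$, $p=\vp e_1$ and the rows $\bar P=e_1^{\sf T}\bar\Gamma$, $\bar p=e_1^{\sf T}\bar\vp$. On rows, $\nabla\bar p=\bar p_x+\bar pk$. Consider, for an even scalar $f$ and an odd column $\chi$, the linear system
\begin{gather}
f_{xx}=Tf-\bar P\chi,\qquad\chi_x=k\chi+Pf,\label{laxx}\\
\begin{cases}
f_t=(\lambda^{-1}-u)f_x+(\frac12u_x+\beta)f+\bar p\chi,\\[2pt]
\chi_t=(\lambda^{-1}-u)\chi_x+(\beta-r)\chi+pf_x-(\nabla p)f,
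\end{cases}\label{laxt}
\end{gather}
where $\beta_x=-\frac12(\bar pP+\bar Pp)$. We will show that its compatibility condition is \eqref{eq}. The scalar $\beta$ only rescales the eigenfunctions, so the Lax pair is local as a connection with values in $\mathfrak{psl}(2|2)$.

\subsection{Compatibility}
For the moment let $U\in\fg$ be unrelated to $M$. Let $\delta f$ and $\delta\chi$ be the right-hand sides of \eqref{laxt} without the terms $\lambda^{-1}f_x$ and $\lambda^{-1}\chi_x$. We claim that this variation preserves \eqref{laxx} if and only if
\begin{equation}\label{pencil}
\lambda\,\delta M=(\lambda J_1+J_2)U .
\end{equation}
By \eqref{eq} and \eqref{J2}, condition \eqref{pencil} is equivalent to
\begin{equation}\label{var}
\begin{aligned}
\delta k&=-(uk)_x-r_x+[k,r]-\im(\Gamma\bar\vp),\\
\delta\Gamma&=-u\Gamma_x-\tfrac32u_x\Gamma-r\Gamma+T\vp-\nabla^2\vp,\\
\delta T&=-uT_x-2u_xT+\tfrac12u_{xxx}-2\Gamma\cdot\nabla\vp-(\Gamma\cdot\vp)_x .
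\end{aligned}
\end{equation}
Both statements are linear in $U$. The terms with $u$ express the covariance of \eqref{laxx} under changes of $x$, with $f$ of weight $-\frac12$ and $\chi$ of weight $0$. The terms with $r$ express its covariance under the gauge transformation $\delta\chi=-r\chi$.

It remains to treat $\delta f=\bar p\chi+\beta f$ and $\delta\chi=pf_x-(\nabla p)f+\beta\chi$. We vary \eqref{laxx} and compare the coefficients of $f$, $f_x$ and $\chi$. The second equation in \eqref{laxx} gives
\[
\delta P=Tp-\nabla^2p,\qquad\delta k=\beta_x-P\bar p-p\bar P,
\]
and the first gives
\[
2\beta_x=-\bar pP-\bar Pp,\qquad\delta\bar P=T\bar p-\nabla^2\bar p,\qquad\delta T=(\nabla\bar p)P-\bar P\nabla p+(\bar pP)_x+\beta_{xx}.
\]
The condition on $\beta_x$ holds by definition and makes $\delta k$ traceless. The pair $P,\bar P$ contains all four entries of $\Gamma$. Finally, conjugation exchanges the two diagonal matrix units, so \eqref{rules} gives
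\[
\im(P\bar p+p\bar P)=\im(\Gamma\bar\vp),\qquad\bar pP-\bar Pp=-2\Gamma\cdot\vp,
\]
and the last identity also holds with $\nabla\vp$ in place of $\vp$. The conditions above are therefore exactly the $\vp$-terms of \eqref{var}. This proves the claim.

The system \eqref{laxt} is obtained by replacing $U$ with $U-\lambda^{-1}\partial$. Now $J_1\partial=-M_x$ and $J_2\partial=0$, while $J_2U=-M_x$ when \eqref{inertia} holds. Thus the compatibility condition is
\[
\lambda M_t=(\lambda J_1+J_2)(U-\lambda^{-1}\partial)=\lambda J_1U,
\]
which is \eqref{eq}.

\subsection{Conservation laws}
Let $N\ge2$, and let $\mathcal O$ be the open set of momenta for which $j^2=\mu^2$ with a smooth periodic complex scalar $\mu$ such that $\mu^\circ$ and $\mu^\circ+j_{11}^\circ$ have no zeros. For $N=2$ we may take $\mu=j_{11}$, and the condition is that $j^\circ$ has no zeros.

In the variables $(f,\lambda^{-1}f_x,\lambda^{-1/2}\chi)$, equation \eqref{laxx} is a first-order system with matrix
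\[
\cL=\lambda\diag\left(\begin{pmatrix}0&1\\ \mu^2&0\end{pmatrix},\ j\right)+O(\lambda^{1/2}).
\]
Half-integer powers of $\lambda$ occur only in the odd entries. The two blocks are diagonalized by
\[
\begin{pmatrix}1&1\\ \mu&-\mu\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\mu+j_{11}&-j_{12}\\ j_{21}&\mu+j_{11}\end{pmatrix}.
\]
After reordering, the leading term is $\lambda\mu\diag(I,-I)$, with blocks of size $1|1$.

We now apply the standard splitting procedure \cite{W}. A formal gauge transformation $I+\sum_{n\ge1}\lambda^{-n/2}S_n$, with $S_n$ off-diagonal, brings $\cL$ to the form $\diag(\cL_+,\cL_-)$. Each $S_n$ is found from the preceding ones by a division by $2\mu$. All coefficients are thus differential polynomials in $M$, $\mu^{\pm1}$ and $(\mu+j_{11})^{-1}$, and half-integer powers stay in the odd entries. Consequently
\[
I(\lambda)=\int\str\cL_+\,dx=\sum_{n\ge0}I_n\lambda^{-n}
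\]
defines local functionals $I_n$ on $\mathcal O$.

Under any variation \eqref{pencil} we have $\delta\cL=\cB_x+[\cB,\cL]$, with $\cB-\beta I$ periodic. In the new gauge, the off-diagonal part of $\cB$ solves the homogeneous equation. Its leading coefficient would commute with $\mu\diag(I,-I)$, so this part vanishes. Hence $\delta\str\cL_+=(\str\cB_+)_x$, and $\beta$ drops out because the block has size $1|1$. So $I(\lambda)$ is a Casimir of the pencil:
\begin{equation}\label{lenard}
J_1\frac{\delta I_0}{\delta M}=0,\qquad J_1\frac{\delta I_{n+1}}{\delta M}=-J_2\frac{\delta I_n}{\delta M}.
\end{equation}
The flow \eqref{eq} is itself a variation of this kind, so it conserves each $I_n$. By \eqref{lenard} and Magri's argument \cite{Ma}, the $I_n$ commute in both brackets.

For constant bosonic $M$ we have $\str\cL_+=\sqrt{k^2+2\lambda m}-\sqrt{k^2}$. Then $I_n$ is a polynomial in $m$ with leading term $\binom{1/2}{n+1}(2m)^{n+1}\mu^{-2n-1}$. The $I_n$ are therefore linearly independent.

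For $N=2$ these functionals extend the negative hierarchy of the two-component system, for which no supersymmetric analogue was found in \cite{LL}. As in the Harry Dym hierarchies \cite{BDP}, negative powers of a field have to be admitted.

\subsection{Summarized result}
\begin{theorem}\label{thmint}
Equation \eqref{eq} has $N=\dim\K$ supersymmetries. It is the Euler equation on $\fg$ for the metric \eqref{metric}, it has the bi-Hamiltonian form \eqref{bih}, and it is the compatibility condition of \eqref{laxx}--\eqref{laxt}. For $N=2,4$ it has infinitely many linearly independent local conservation laws in involution on $\mathcal O$. The choices $\K=M_2(\R)$, $a^2=\frac14$ and $\K=\HH$, $a=0$ give real $N{=}4$ extensions of \eqref{CH} and \eqref{HS}, respectively.
\end{theorem}

\section{Smooth solutions: The Camassa-Holm case}
Let $a^2=\frac14$ and put $\rho=j_\fh=h+ua$. Combining \eqref{invert} with \eqref{cons}, we obtain
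\begin{equation}\label{transport}
\begin{aligned}
\Lambda(u_t+uu_x)&=\Pi_x,\\
(\partial-2a)(q_t+uq_x)&=\bigl(2uaq-\tfrac12(\vp\bar\vp)_\fm\bigr)_x-4(a\cdot h)q+[a,\vp\bar\vp],\\
\rho_t+u\rho_x&=-u_x\rho+\bigl(2|q|^2a-\tfrac12(\vp\bar\vp)_\fh\bigr)_x,\\
(\partial-2a)(\vp_t+u\vp_x)&=\bigl((4ua+r-4aq-\tfrac12u_x)\vp\bigr)_x-2ua\vp_x,
\end{aligned}
\end{equation}
where
\[
\Pi=\tfrac12u^2-u_x^2-uu_{xx}-4\frac{\delta H_2}{\delta u}+4a\cdot\frac{\delta H_2}{\delta h}.
\]
The terms $uu_{xx}$ cancel, so $\Pi$ is a quadratic form in $u,u_x,q,q_x,\rho,\vp,\vp_x$. With $X=(u,q,\rho)$, the system takes the form
\[
X_t+uX_x=\cN_0(X)+\cN_1(\vp),\qquad\vp_t+u\vp_x=\cN_2(X,\vp).
\]
Here $\cN_0$ and $\cN_1$ are quadratic, $\cN_2$ is bilinear, and all three preserve smoothness.

\subsection{The body}
Let $\|\cdot\|_\ell$ be the norm of $H^\ell\times H^\ell\times H^{\ell-1}$, where $\ell\ge3$ is an integer and any Euclidean norm is used on $\K$. The operators $\Lambda^{-1}\partial$ and $(\partial-2a)^{-1}$ gain one derivative. Hence $\cN_0$ is bounded in this norm, and Moser's product inequality gives $\|\cN_0(X)\|_\ell\le C_\ell\|X\|_3\|X\|_\ell$.

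The body solves $X_t+uX_x=\cN_0(X)$. The commutator estimate
\[
\|[\partial^n,u]z_x\|_{L^2}\le C\bigl(\|u_x\|_\infty\|z\|_{H^n}+\|u\|_{H^n}\|z_x\|_\infty\bigr)
\]
then yields
\[
\frac d{dt}\|X\|_\ell\le C_\ell\|X\|_3\|X\|_\ell .
\]
The same bound holds, uniformly, when the transport term is regularized by Friedrichs mollifiers. As in \cite[Ch.~16]{T}, the regularized solutions have a subsequence converging to a smooth solution, on an interval that depends only on $\|X(0)\|_3$. The difference of two smooth solutions satisfies a homogeneous equation of the form \eqref{linear} below, so the solution is unique. Let $[0,T_*)$ be its maximal interval of existence.

\subsection{The nilpotent components}
Expand $X$ and $\vp$ in monomials in the generators of $\G$. A coefficient $z$ of degree $d\ge1$ satisfies
\begin{equation}\label{linear}
z_t+u^\circ z_x=\mathcal K(t)z+b(t),
\end{equation}
where $b$ is built from coefficients of degrees less than $d$.

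For even $d$ we have $\mathcal Kz=d\cN_0(X^\circ)z-z_uX^\circ_x$, where $z_u$ is the $u$-component of $z$. This operator is bounded in every norm $\|\cdot\|_\ell$. For odd $d$ we have $\mathcal Kz=\cN_2(X^\circ,z)$, which is bounded on every $H^\ell$ by the last line of \eqref{transport}. The couplings between bosons and fermions that lose derivatives occur only in $b$.

The flow of the real vector field $u^\circ$ acts boundedly on these spaces. Duhamel's formula therefore turns \eqref{linear} into a linear Volterra equation with bounded kernel. If $b$ is smooth on $[0,T_*)$, there is a unique smooth solution on $[0,T_*)$. Induction on $d$ determines all coefficients. Conversely, the body of a solution is a solution, so none exists beyond $T_*$. Proposition \ref{prop}(ii) lifts the solution to the group.

\subsection{Summarized result}
\begin{theorem}\label{thmCH}
Let $\K=\R\oplus\R$ or $M_2(\R)$ and $a^2=\frac14$. For all smooth periodic initial data, \eqref{eq} has a unique maximal smooth solution. Its life span $T_*>0$ equals that of its body. The solution is the velocity of a unique geodesic $\Phi:[0,T_*)\to\cD$ with $\Phi(0)=\mathrm{id}$.
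\end{theorem}

The $N{=}2$ Camassa-Holm equation with $\sigma=1$ in \cite{LL} has complex coefficients, and we do not obtain a flow on a real group for it. However, the solution of \eqref{linear} used only that $u^\circ$ is real. Every smooth real solution of that two-component system thus extends uniquely, on its whole interval of existence, for any choice of the nilpotent part of the data.

\section{Explicit solutions: The Hunter-Saxton case}
Let $a=0$, with $\K$ and $\G$ arbitrary. Integrating the first and last equations of \eqref{cons} once in $x$, we see that \eqref{eq} is equivalent to
\begin{equation}\label{HSint}
Z_t+uZ_x+Z^2+\vp\bar\vp_x=-c^2,\qquad\bar\vp_t+u\bar\vp_x+\bar\vp Z=\kappa,
\end{equation}
with $c^2\in\G_0$ and $\kappa\in\K_1$ independent of $x$. Integrating the real part of the first equation over a period gives $c^2=\langle U,U\rangle=2H_1$. This is constant in time, since $dH_1/dt=(M,[U,U])=0$. Only the entire functions $\cos ct$ and $c^{-1}\sin ct$ of $c^2$ will occur, so no square root is needed.

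\subsection{The supersphere}
Let $\Phi(t)$ be a curve in $\cD$ with velocity $U$, and let $\Psi=\Phi^*\Psi_0$. By \eqref{pull},
\begin{equation}\label{Psit}
\Psi_t=\Phi^*R_U\Psi_0,\qquad\Psi_{tt}=\Phi^*(R_{U_t}+R_U^2)\Psi_0 .
\end{equation}
Since $\Phi^*$ preserves $Q$,
\[
Q(\Psi_t)=Q(Z,\bar\vp)=\int\bigl(\tfrac14u_x^2+|r|^2+\vp_x\cdot\vp\bigr)dx=\langle U,U\rangle .
\]
Composing $\Phi$ with a rigid supertranslation $(x,\theta)\mapsto(x+x_0-\theta_0\cdot\theta,\ \theta+\theta_0)$ adds arbitrary constants to $\xi$ and to $Y(0,0)$. The constants $\xi$ form the kernel of $Q$. By Proposition \ref{prop}(i), the quotient of $\cD$ by the supertranslations is therefore isometric to $\Sigma$ modulo these constants. This is an open subset of the unit supersphere of $Q$.

\subsection{Great circles}
By \eqref{RU}, the left-hand sides of \eqref{HSint} are the two components of $(R_{U_t}+R_U^2)\Psi_0$. Moreover, $\Phi^*(0,\kappa)=(0,\kappa)$. Hence \eqref{Psit} shows that $U$ solves \eqref{HSint} if and only if
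\begin{equation}\label{osc}
\Psi_{tt}+c^2\Psi=(0,\kappa(t)).
\end{equation}
Let $U_0=(u_0,r_0,\vp_0)$ be the initial data and let $\Phi(0)=\mathrm{id}$. For $\kappa=0$, the solution of \eqref{osc} is
\begin{equation}\label{circle}
F=\cos ct+\frac{\sin ct}{c}\bigl(\tfrac12u_{0x}+r_0\bigr),\qquad\xi=\frac{\sin ct}{c}\,\bar\vp_0,\qquad c^2=\langle U_0,U_0\rangle .
\end{equation}
It satisfies $Q(\Psi)=1$ because $\int u_{0x}\,dx=0$. Thus it lies in $\Sigma$ up to the first time $T_*\in(0,\infty]$ at which $|F^\circ|^2$ has a zero. Until then it lifts to $\cD$, and the velocity of the lift solves \eqref{eq}.

To write down the lift, put $(\bF,\Xi)=e^{R_\theta}(F,\xi)$. Integrating $dY=\alpha_\Psi$ first along $\theta=0$ and then along a ray gives
\begin{equation}\label{Y}
Y(x,\theta,t)=tu_0(0)+\int_0^x\bigl(|F|^2-\xi\cdot\xi_x\bigr)dx'-\int_0^1\Xi(x,s\theta,t)\cdot\bigl(\bar\theta\,\bF(x,s\theta,t)\bigr)ds .
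\end{equation}
The components of $U$ are the values of $(\bu,\br,\bphi)$ at vanishing odd coordinate. We therefore evaluate \eqref{recon} at the root $\theta_*(x,t)$ of the polynomial equation
\[
\Xi=\xi+\bar\theta F+\tfrac12\bar\theta\theta\,\xi_x+\dots=0 .
\]
This root is unique. It is reached in finitely many steps by iterating $\bar\theta\mapsto\bar\theta-\Xi F^{-1}$ from $\theta=0$, since each step raises the Grassmann degree of the error. For $N=2$ the expansion of $\Xi$ stops at the displayed terms, and
\[
\bar\theta_*=-\bigl(\xi+\tfrac12|F|^{-2}\,\xi\bar\xi\,\xi_x\bigr)F^{-1}.
\]

Conversely, any smooth solution with data $U_0$ has a flow in $\cD$, by Proposition \ref{prop}(ii), and this flow obeys \eqref{osc}. It thus differs from the one above only by functions of $t$ added to $\xi$ and to $Y(0,0,t)$. In particular $F$ is unchanged. As $|F^\circ|^2>0$ on $\cD$, no solution is smooth up to and including $T_*$.

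\subsection{Summarized result}
\begin{theorem}\label{thmHS}
Let $a=0$ and $N=1,2$ or $4$. The quotient of $\cD$ by the rigid supertranslations is isometric to an open subset of a supersphere.

For any smooth periodic data $U_0$, define $F,\xi,Y,\theta_*$ and $T_*$ as in \eqref{circle}--\eqref{Y} and the accompanying text. Then a smooth solution of \eqref{eq} on $[0,T_*)$ with $U(0)=U_0$ is given parametrically by
\begin{equation}\label{solution}
y=Y,\qquad u(y,t)=Y_t,\qquad r(y,t)=\im(\bF^{-1}\bF_t),\qquad\bar\vp(y,t)=\Xi_t .
\end{equation}
Here the time derivatives are taken at fixed $(x,\theta)$, and the right-hand sides are then evaluated at $\theta=\theta_*(x,t)$. Every smooth solution with these data arises from \eqref{solution} by a time-dependent rigid supertranslation, and its life span is at most $T_*$.
\end{theorem}

For $\K=\R,\C,\HH$ the life span can be read off from \eqref{circle}. Let $c_0\ge0$ be the square root of the body of $c^2$. If $c_0=0$, or if $r_0^\circ$ has no zeros, then $T_*=\infty$. Otherwise $F^\circ$ can vanish only where $r_0^\circ$ does, and
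\[
T_*=\frac1{c_0}\left(\frac\pi2+\arctan\frac{\min\{u^\circ_{0x}(x):r_0^\circ(x)=0\}}{2c_0}\right).
\]
For $\K=\C$, $\G=\R$ this recovers the solution of the two-component equation in \cite{L13}. For $\K=\C$ and general $\G$, formula \eqref{solution} is the general solution of the $N{=}2$ equation whose traveling waves were studied in \cite{LL}. For $\K=\HH$, the field $r_0^\circ$ is a loop in $\R^3$, and a generic loop misses the origin. The $N{=}4$ Hunter-Saxton equation thus has global smooth solutions for an open and dense set of initial data.

\end{document}
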